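# Generalized Hermitian curves from arbitrary minimal value set polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borges and Conceição studied the curves $y^{q^{n-1}}+\dots+y^q+y=f(x)$ over $\mathbb F_{q^n}$, where $f$ is a minimal value set polynomial with value set $\mathbb F_q$. They proved irreducibility and computed the genus when $f$ is a single Frobenius orbit of monomials satisfying a coprimality condition. We treat all $q^{2^n}-q$ such polynomials. We determine the components and the genus, and show that every irreducible member is a Castle curve. We find the least genus in the family and all curves attaining it. For $n\equiv2\pmod 4$, $n\ge6$, this improves their ratio $N/g$ by a factor greater than $q$. We also determine all isomorphisms and automorphisms of these curves.

## 1. Introduction

Let $q=p^\nu$ with $p$ prime, and let $n\ge 2$. Put
$$Q=q^n,\qquad m=q^{n-1},\qquad K=\overline{\mathbb F}_q,\qquad T_d(x)=x+x^q+\dots+x^{q^{d-1}},\qquad T=T_n .$$
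Identify $\mathbb Z/n$ with $\{0,\dots,n-1\}$. For $S\subseteq\mathbb Z/n$ put $e(S)=\sum_{i\in S}q^i$. Let $\mathcal W=\mathcal W(q,n)$ be the set of nonconstant polynomials
$$f=\sum_{S\subseteq \mathbb Z/n}c_Sx^{e(S)},\qquad c_S\in\mathbb F_Q,\quad c_{S+1}=c_S^q .$$
These are exactly the minimal value set polynomials over $\mathbb F_Q$ with value set $\mathbb F_q$, and $\mathcal W\cup\mathbb F_q$ has dimension $2^n$ over $\mathbb F_q$ [3].

We study the plane curve $T(y)=f(x)$. When it is geometrically irreducible, $X_f$ denotes its smooth projective model, $g$ its genus, and $N=\#X_f(\mathbb F_Q)$. A curve with a rational point $P$ is a *Castle curve* [15] if the Weierstrass semigroup $H(P)$ is symmetric and $N=Q\rho+1$, where $\rho$ is the least positive element of $H(P)$.

### Known results

* If $p\nmid\deg f$, that is, if $c_{\mathbb Z/n}\neq0$, the classical theory of separated polynomials applies [12, §12.1]. These curves have the genus of the norm-trace curve, which is the largest in the family. Garcia and Stichtenoth [11] and Deolalikar [8] treated elementary symmetric polynomials in $x,x^q,\dots,x^{q^{n-1}}$.
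* The main theorem of Borges and Conceição [2, Theorem 2.9] gives irreducibility, the genus and $N=q^{2n-1}+1$ under two hypotheses. First, $c_S=1$ on the rotations of one set and $c_S=0$ elsewhere. Second, the least cyclic spacing of that set is prime to $n$.
* The best curve $\mathcal H$ of [2] comes from $\{0,r\}$, where $r\ge n/2$ is least with $\gcd(r,n)=1$. It has genus $q^r(m-1)/2$, and [2] computes its semigroup at infinity and shows that it is a Castle curve. The authors expect general $f$ to be computationally hard, and suggest that many of the curves are Castle curves.
* Borges, Sepúlveda and Tizziotti [6] found the semigroup at infinity and the automorphism group for the curves $\mathcal X_{n,r}$ coming from $\{0,r\}$ with $\gcd(r,n)=1$. Bonini, Montanucci and Zini [7] found the automorphism group of the norm-trace curve.
* Borges [4] related Frobenius nonclassical curves with separated variables to minimal value set polynomials. Borges and Reis [5] have now classified these polynomials.

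### New results

Call $S$ a *support set* of $f$ if $c_S\ne0$ and $|S|\ge2$. The *spacings* of $S=\{s_0<\dots<s_t\}$ are
$$s_1-s_0,\ \dots,\ s_t-s_{t-1},\ n+s_0-s_t .$$
They sum to $n$. Let $D=\{d_1<\dots<d_s\}$ be the set of all spacings of all support sets, and put
$$n_0=n,\qquad n_i=\gcd(n,d_1,\dots,d_i),\qquad \kappa=n_s .$$
For $d\in D$ let $E_d$ be the largest $e(S)$ over support sets with $\min S=0$ and $\max S=n-d$.

**Theorem A.** *For every $f\in\mathcal W$, the curve $T(y)=f(x)$ has exactly $q^{\kappa-1}$ geometrically irreducible components. Each is a curve of the same type for the pair $(q^\kappa,n/\kappa)$. In particular, the curve is geometrically irreducible if and only if $\kappa=1$. In that case $x$ has a unique pole $P_\infty$, the pair $(X_f,P_\infty)$ is a Castle curve, $N=q^{2n-1}+1$, and*
$$2g=\sum_{i=1}^s\left(q^{n_{i-1}-1}-q^{n_i-1}\right)(E_{d_i}-1).\tag{1}$$

Theorem 2.9 of [2] is the case of one orbit with $n_1=1$.

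**Theorem B.** *Let $n\ge3$ and $r=\lfloor n/2\rfloor+1$. The least genus of $X_f$, over all $f\in\mathcal W$ with $\kappa=1$, is given by*
$$2g_{\min}=\begin{cases}(m-1)q^r,& n\not\equiv2\pmod4,\\ (m-q)q^r+(q-1)q^{r-1},& n\equiv 2\pmod 4.\end{cases}$$
*It is attained exactly by*
$$f=T_{n-r}\big(ax^{1+q^r}\big)+T_r\big(a^{q^{n-r}}x^{1+q^{n-r}}\big)+T_{n/2}\big(bx^{1+q^{n/2}}\big)+T(\lambda x+\mu),\tag{2}$$
*with $a\in\mathbb F_Q^*$ and $\lambda,\mu\in\mathbb F_Q$. The third term is absent for odd $n$. For even $n$ one has $b\in\mathbb F_{q^{n/2}}$, with $b\neq0$ if $n\equiv2\pmod4$.*

So $\mathcal H$ is optimal in the family when $n\not\equiv2\pmod 4$. When $n\equiv2\pmod4$ and $n\geq 6$, it has $2g=(m-1)q^{n/2+2}$. The curves (2) then have the same number of points and genus less than $g(\mathcal H)/q$. For example, over $\mathbb F_{64}$ the curve
$$y^{32}+y^{16}+y^8+y^4+y^2+y=x^{40}+x^{36}+x^{34}+x^{20}+x^{18}+x^{17}+x^{10}+x^9+x^5$$
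has $2049$ points and genus $244$, while $\mathcal H$ has $2049$ points and genus $496$.

**Theorem C.** *Let $n\geq3$, and let $f,\tilde f\in\mathcal W$ both have $\kappa=1$.*

1. *The space $L((2m-1)P_\infty)$ has basis $1,x,y$. Thus $H(P_\infty)$ begins $0,\ m,\ \deg f,\ 2m$.*
2. *The integer $m$ is a Weierstrass gap at every point of $X_f(K)$ other than $P_\infty$.*
3. *The $K$-isomorphisms $X_f\to X_{\tilde f}$ are exactly the maps*
$$(x,y)\mapsto(ax+b,\ cy+\lambda x+\mu),\qquad a\in\mathbb F_Q^*,\quad c\in\mathbb F_q^*,\quad b,\lambda,\mu\in\mathbb F_Q,$$
*for which $\tilde f(ax+b)=cf(x)+T(\lambda x+\mu)$.*

Taking $\tilde f=f$ gives the full automorphism group of every $X_f$. This includes the groups found in [6] for $\mathcal X_{n,r}$ and in [7] for the norm-trace curve. The proof uses no classification of curves with large automorphism groups.

**Scope.** By Proposition 2 below, Theorem B gives the least genus among all irreducible $\mathbb F_Q$-Frobenius nonclassical curves $A(y)=F(x)$ with $A$ separable and additive of degree $m$. It is not a minimum over all curves with $q^{2n-1}+1$ points: subfields of the ray class fields of [13] can have smaller genus. We do not determine a full generating set of $H(P_\infty)$ for general $f$.

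## 2. The polynomials

The following lemma is essentially in [3]. It also holds for $n=1$.

**Lemma 1.** *For nonconstant $f\in K[x]$ the following are equivalent:*

*(a) $f\in\mathcal W$;*

*(b) $f^q-f=(x^Q-x)f'$;*

*(c) $\deg f<2m$ and $f(\mathbb F_Q)\subseteq\mathbb F_q$.*

*Proof.* (a)⇒(b). We have $xf'=\sum_{0\in S}c_Sx^{e(S)}$. Also $qe(S)$ equals $e(S+1)+Q-1$ if $0\in S+1$, and equals $e(S+1)$ otherwise. Hence $f^q=f+(x^{Q-1}-1)xf'$.

(b)⇒(c). Comparing degrees gives $\deg f\le (Q-1)/(q-1)<2m$. Evaluating on $\mathbb F_Q$ gives the second claim.

(c)⇒(a). Since $\deg f<Q$, the polynomial $f$ lies in $\mathbb F_Q[x]$ and equals the reduction of $f^q$ modulo $x^Q-x$. This operation raises each coefficient to the $q$-th power and rotates the $n$ base-$q$ digits of each exponent. The top digit of every exponent is at most $1$, so all digits are. ∎

For $d\in D$ put
$$u_d=\sum_{\min S=0,\ \max S=n-d}c_Sx^{e(S)} .$$
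Then $\deg u_d=E_d\equiv1\pmod p$ and $q^{n-d}<E_d<2q^{n-d}$. In particular $E_{d_1}>\dots>E_{d_s}$.

Every nonempty set is uniquely $S+i$ with $\min S=0$ and $0\le i<n-\max S$. Also $c_\emptyset\in\mathbb F_q=T(\mathbb F_Q)$. Therefore
$$f=\sum_{d\in D\cup\{n\}}T_d(u_d),\qquad\text{where } u_n=\lambda x+\mu\ \text{ for some }\lambda,\mu\in\mathbb F_Q.\tag{3}$$
Since $T_d(u)^q-T_d(u)=u^{q^d}-u$, on the curve we have
$$y^Q-y=f^q-f=(x^Q-x)f'(x)=\sum_{d\in D\cup\{n\}}\big(u_d^{q^d}-u_d\big).\tag{4}$$

## 3. Proof of Theorem A

**The Galois group.** Let $V\subset\mathbb F_Q$ be the set of roots of $T$, so $|V|=m$. Let $y$ be a root of $T(Y)-f(x)$ in an algebraic closure of $K(x)$. The roots are the elements $y+v$ with $v\in V$. So $K(x,y)/K(x)$ is Galois, and its group is a subgroup $G\subseteq V$ acting by translations of $y$.

For $\beta\in\mathbb F_Q$ put $w_\beta=\sum_{i=0}^{\nu n-1}(\beta y)^{p^i}$. Translation by $v\in G$ adds
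$$\chi_\beta(v)=\operatorname{Tr}_{\mathbb F_Q/\mathbb F_p}(\beta v)$$
to $w_\beta$. Moreover $w_\beta^p-w_\beta=\beta(y^Q-y)$. By (4), this is congruent modulo $\{z^p-z:z\in K[x]\}$ to
$$h_\beta=\sum_{d\in D}\big(\beta^{q^{-d}}-\beta\big)u_d .$$

If $\beta\in\mathbb F_{q^\kappa}$, then $h_\beta=0$. Hence $w_\beta\in K[x]$ and $\chi_\beta$ is trivial on $G$.

Otherwise $\beta\in\mathbb F_{q^{n_{i-1}}}\setminus\mathbb F_{q^{n_i}}$ for exactly one $i$. Then $\deg h_\beta=E_{d_i}$, which is prime to $p$. By Artin–Schreier theory, $K(x,w_\beta)/K(x)$ has degree $p$, is totally ramified at infinity, and has genus $(p-1)(E_{d_i}-1)/2$. In particular $\chi_\beta$ is nontrivial on $G$.

So the annihilator of $G$ under the trace pairing on $\mathbb F_Q$ is $\mathbb F_{q^\kappa}$, and $|G|=q^{n-\kappa}$. Thus $T(Y)-f(x)$ has $m/|G|=q^{\kappa-1}$ irreducible factors over $K(x)$, and hence in $K[x,Y]$.

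**The components.** Put
$$T^*(Y)=\sum_{j=0}^{n/\kappa-1}Y^{q^{\kappa j}},\qquad f_*=\sum_{d\in D\cup\{n\}}\ \sum_{j=0}^{d/\kappa-1}u_d^{q^{\kappa j}} .$$
By (3), $f=T_\kappa(f_*)$, so
$$T(Y)-f=\prod_{T_\kappa(\gamma)=0}\big(T^*(Y)-f_*-\gamma\big).$$
There are $q^{\kappa-1}$ factors, so these are the irreducible ones. Each $\gamma$ lies in $\mathbb F_{q^\kappa}$, and $f_*^{q^\kappa}-f_*=f^q-f=(x^Q-x)f_*'$. By Lemma 1, $f_*+\gamma\in\mathcal W(q^\kappa,n/\kappa)$.

**The genus.** Now let $\kappa=1$. The characters of $G=V$ are the $\chi_\beta$ with $\beta\in\mathbb F_Q/\mathbb F_q$. Every subextension of degree $p$ ramifies at infinity, so the inertia group there is $G$. Thus $x$ has a unique pole $P_\infty$. It has order $m$ and is $\mathbb F_Q$-rational.

The genus of an elementary abelian $p$-extension of $K(x)$ is the sum of the genera of its subextensions of degree $p$ [10, Theorem 2.1]; this formula is also used in [2, 11]. Each such subextension corresponds to $p-1$ nontrivial characters. Exactly $(q^{n_{i-1}}-q^{n_i})/q$ characters have $\deg h_\beta=E_{d_i}$. This proves (1).

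**Points and the Castle property.** Since $T'=1$, the affine curve is smooth and unramified over the $x$-line. Each $x_0\in\mathbb F_Q$ has $f(x_0)\in\mathbb F_q$, so $m$ rational points lie over it. Hence $N=Qm+1$.

The differential $dx$ has no affine zeros or poles, so
$$\operatorname{div}(dx)=(2g-2)P_\infty.\tag{5}$$
Therefore $H(P_\infty)$ is symmetric. If a function over $\mathbb F_Q$ has pole divisor $\rho P_\infty$ with $\rho>0$, counting its fibres gives Lewittes' bound $N\le Q\rho+1$ [14]. So $\rho\ge m$, and $x$ attains equality. ∎

An irreducible plane curve with separating variable $x$ is *$\mathbb F_Q$-Frobenius nonclassical* if $y^Q-y=(x^Q-x)\,dy/dx$. By (4), our curves have this property. The following converse is close to results in [4, 5]. We derive it from Theorem A.

**Proposition 2.** *Let $Q$ be a power of $p$. Let $A\in\mathbb F_Q[y]$ be separable and additive with $1<\deg A<Q$, and let $F\in\mathbb F_Q[x]$. Suppose that $A(y)=F(x)$ is geometrically irreducible and $\mathbb F_Q$-Frobenius nonclassical. Then $Q=q^n$ for $q=Q/\deg A$ and some integer $n$. After scaling $y$ by an element of $\mathbb F_Q^*$, the curve is $T(y)=f(x)$ with $f\in\mathcal W(q,n)$.*

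*Proof.* The function $y^Q-y=(x^Q-x)F'(x)/A'(0)$ is invariant under $y\mapsto y+v$ for each root $v$ of $A$. So the roots of $A$ form a proper $\mathbb F_p$-subspace of $\mathbb F_Q$. After scaling $y$, they are roots of $\tau(Y)=Y+Y^p+\dots+Y^{Q/p}$.

Then $\tau(y)$ is Galois invariant and integral over $K[x]$, so it equals a nonconstant polynomial $F_0(x)$. We have $F_0^p-F_0=y^Q-y=(x^Q-x)F_0'$. By Lemma 1, $F_0\in\mathcal W(p,\log_pQ)$. Our curve is a component of $\tau(y)=F_0(x)$, and Theorem A describes these components. ∎

## 4. Proof of Theorem B

Let $\kappa=1$. Then $D\ne\emptyset$ and $d_1\le n/2$. If $d_1=n/2$, then $D=\{n/2\}$ and $\kappa=n/2>1$. Hence $d_1<n/2$, that is, $d_1\le n-r$.

Suppose $d_1<n-r$. The first term of (1) gives
$$2g\ge(m-q^{n_1-1})q^{r+1}\ge \tfrac12mq^{r+1}>(m-1)q^r,$$
which exceeds the claimed minimum.

Suppose $d_1=n-r$. Then $E_{d_1}\ge1+q^r$.

* If $n\not\equiv2\pmod4$, then $n_1=1$, and (1) gives $2g\ge(m-1)q^r$.
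* If $n\equiv2\pmod 4$, then $n_1=2$, so some spacing $d$ is odd. The support set having this spacing also has another spacing, which is at least $d_1$. Thus $n/2-1\le d\le n/2+1$, which forces $d=n/2$. So $d_2=n/2$ and $n_2=1$, and (1) gives $2g\ge(m-q)q^r+(q-1)q^{r-1}$.

In both cases equality requires $E_{d_1}=1+q^r$. A support set with at least three elements has a spacing at most $n/3<d_1+1$, hence equal to $d_1$. A rotation of that set then contributes a term of degree greater than $1+q^r$ to $u_{d_1}$.

So equality forces every support set to be a rotation of $\{0,r\}$ or, for even $n$, of $\{0,n/2\}$. The first orbit must occur, and the second must occur if $n\equiv2\pmod4$. By (3), $f$ has the form (2). Conversely, each polynomial (2) lies in $\mathcal W$, has $\kappa=1$, and attains the bound by (1). ∎

## 5. Proof of Theorem C(1)

Assume $\kappa=1$. Replacing $y$ by $y-u_n$, we may assume $u_n=0$. The pole order of $y$ is $\deg f$, and $m<\deg f<2m$. So $1,x,y$ are independent elements of $\mathcal L=L((2m-1)P_\infty)$. Since the affine curve is smooth, $\mathcal L\subset K[x,y]$.

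**Lemma 3.** *Suppose $a:\{1,\dots,n-1\}\to K$ satisfies $a(j)=a(j+d)$ whenever $d\in D$ and $1\le j\le n-1-d$. Then $a$ is constant.*

*Proof.* By the Fine–Wilf theorem [9], a word with periods $k,l$ and length at least $k+l-\gcd(k,l)$ has period $\gcd(k,l)$. Every support set has at least two spacings, so $d_1+d\le n$ for all $d\in D$. By induction on $i$, the word $a$, of length $n-1$, has period $\gcd(d_1,\dots,d_i)$. Finally $\gcd D$ divides $n$, so $\gcd D=\kappa=1$. ∎

### Step 1: expansion at infinity

We use the field of Hahn series $\sum_{\gamma\in\mathbb Q}a_\gamma x^\gamma$ over $K$, in which every nonempty subset of the support has a largest element. The largest exponent of a nonzero series is its degree. Frobenius acts termwise. Expanding Artin–Schreier roots in such series goes back to Abhyankar [1].

The series $\hat y=\sum_{k\ge1}(f^q-f)^{1/Q^k}$ satisfies $\hat y^Q-\hat y=f^q-f$. So $T(\hat y)-f$ lies in $\mathbb F_q$. It has no constant term, so it is zero. We embed the function field by $y\mapsto\hat y$. As $P_\infty$ is the only pole of $x$, we have $-v_{P_\infty}(z)=m\deg z$. Hence
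$$\mathcal L=\{z\in K[x,y]:\deg z<2\}.$$

Call a finite set $S\subset\mathbb Z$ *admissible* if $\max S-\min S<n$ and $S\bmod n$ is a support set. Extend the notation by
$$c_S=c_{S\bmod n},\qquad e(S)=\sum_{i\in S}q^i\in\mathbb Q,\qquad M_S=c_Sx^{e(S)} .$$
Then $M_S^q=M_{S+1}$, and distinct sets have distinct exponents. All sums over $S$ in this section run over admissible sets. By (4),
$$f^q-f=\sum_{\max S=n}M_S-\sum_{\min S=0}M_S,$$
and so
$$y=\sum_{\max S\in\{0,-n,-2n,\dots\}}M_S-\sum_{\min S\in\{-n,-2n,\dots\}}M_S.\tag{6}$$

For a function $a:\mathbb Z/n\to K$ define
$$Z(a)=\sum_{\min S<0}a[S]\,M_S,\qquad a[S]=a(\max S)-a(\min S).$$
The map $Z$ is $K$-linear and vanishes on constant functions. Let $\delta_k$ be the indicator function of $k\bmod n$. By (6),
$$y=Z(\delta_0),\qquad y^{q^k}-Z(\delta_k)\in K[x]\quad(0\le k<n).\tag{7}$$
Indeed, this difference is the sum of the $M_S$ with $\max S=k$ and $\min S\geq0$.

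### Step 2: the shape of a further function

Suppose $\mathcal L\ne\langle1,x,y\rangle$. The $p$-group $V$ has a nonzero fixed vector in $\mathcal L/\langle1,x,y\rangle$. So there is $z\in\mathcal L\setminus\langle 1,x,y\rangle$ with
$$z(x,y+v)-z(x,y)=\alpha(v)+\beta(v)x+\gamma(v)y\qquad(v\in V).$$
Composing two translations shows that $\beta$ and $\gamma$ are additive and that
$$\alpha(v+w)=\alpha(v)+\alpha(w)+\gamma(v)w .$$
By symmetry in $v$ and $w$, we get $\gamma(v)=cv$ for a constant $c$. If $p=2$, taking $w=v\neq0$ gives $c=0$. Put $\varepsilon=c/2$ for odd $p$, and $\varepsilon=0$ for $p=2$.

The maps $\alpha(v)-\varepsilon v^2$ and $\beta(v)$ are additive on $V$. They are therefore given by additive polynomials $A$ and $B$ of degree less than $m$. The function $z-\varepsilon y^2-A(y)-xB(y)$ is $V$-invariant, so it lies in $K[x]$. By (7),
$$z=\varepsilon y^2+R(x)+\sum_{i=0}^{\nu-1}F_i,\qquad F_i=Z(a_i)^{p^i}+xZ(b_i)^{p^i},$$
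for some $R\in K[x]$ and functions $a_i,b_i:\mathbb Z/n\to K$.

The fractional part of each exponent of $F_i$ has only the base-$p$ digits $0$ and $1$. By (6), $\deg y=e(S_0)$ for an admissible $S_0$ with $\max S_0=0$. For odd $p$, the leading exponent $2e(S_0)>2$ of $y^2$ has a digit $2$ in its fractional part, so that term cannot cancel. Hence $\varepsilon=0$.

Every exponent of $F_i$ has negative $p$-adic valuation congruent to $i$ modulo $\nu$. So $R,F_0,\dots,F_{\nu-1}$ have disjoint supports, and each has degree less than $2$.

### Step 3: each $b_i$ is constant

Fix $i$, and write $a=a_i$ and $b=b_i$. For every $d\in D$ and $0\le j\le n-1-d$ there is an admissible $S$ with
$$\max S=j,\qquad \min S=j+d-n<0.\tag{8}$$
For this set, $a[S]=a(j)-a(j+d)$ and $b[S]=b(j)-b(j+d)$.

Suppose $b[S]\ne0$. Then $xZ(b)^{p^i}$ has a term with exponent $1+p^ie(S)>2$, which must cancel. So there is an admissible $S'$ with
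$$a[S']\ne0,\qquad p^ie(S')=1+p^ie(S).$$
Comparing fractional parts, $S$ and $S'$ have the same set $S^-$ of negative elements. The integer parts of $p^ie(S)$ and $p^ie(S')$ are multiples of $p^i$. Hence $i=0$ and $e(S')=e(S)+1$.

*Case $q>2$.* Then $0\notin S$ and $S'=S\cup\{0\}$. So $j\geq1$ and $a[S]=a[S']\ne0$. The term of $Z(a)$ with exponent $e(S)>2$ must cancel against a term of $xZ(b)$. But the integer part of $e(S)$ is $0$ modulo $q$, while the integer parts of the exponents of $xZ(b)$ are $1$ or $2$ modulo $q$. This is a contradiction.

*Case $q=2$.* If $\max S'=j$, then $b[S']=b[S]\neq0$, and we repeat the argument with $S'$. Counting upwards in binary, we find that $S^-\cup\{0,\dots,j\}$ and $S^-\cup\{j+1\}$ are both admissible. The second set shows that $d-1\in D$. If $j\ge1$, the first shows that $1\in D$.

So for every $q$ the following hold, in the range $0\le j\le n-1-d$:

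* $b(j)=b(j+d)$ if $d=d_1$;
* $b(j)=b(j+d)$ if $d\in D$, $j\ge1$ and $d_1>1$.

If $d_1=1$, the first statement makes $b$ constant. If $d_1>1$, Lemma 3 makes $b$ constant on $\{1,\dots,n-1\}$, and $b(0)=b(d_1)$. Hence $Z(b)=0$.

### Step 4: conclusion

Now $F_i=Z(a)^{p^i}$ has degree less than $2$. Thus $a[S]=0$ for the sets (8) with $j\ge1$. If $i>0$, the same holds for $j=0$. By Lemma 3, $a$ is constant on $\{1,\dots,n-1\}$, and it is constant on $\mathbb Z/n$ if $i>0$.

By (7), $F_0\in Ky$ and $F_i=0$ for $i>0$. Since $\deg R\le1$, we get $z\in\langle1,x,y\rangle$, a contradiction. ∎

## 6. Proof of Theorem C(2)

Let $P=(x_0,y_0)$ be an affine point over $K$. Then $t=x-x_0$ is a local parameter at $P$. It suffices to find $z\in K[x,y]$ with
$$v_P(z)=m-1,\qquad -v_{P_\infty}(z)<2g.\tag{9}$$
Indeed, by (5) the differential $z\,dx$ then has at most one pole, which is simple. By the residue theorem it is holomorphic. It vanishes to order exactly $m-1$ at $P$, so $m$ is a gap at $P$.

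Suppose first that $\mathbb Z/n$ is a support set. Then $d_1=1$ and $E_1=(Q-1)/(q-1)>m+1$, since $n\geq3$. By (1), $2g>m(m-1)$, so $z=t^{m-1}$ satisfies (9).

Assume from now on that $\mathbb Z/n$ is not a support set. Put
$$d=d_1,\qquad A=q^d,\qquad B=q^{n-d-1},\qquad \theta=\frac A{A-1}=\sum_{k\ge0}q^{-dk}.$$
Thus $AB=m$ and $\theta\le2\le A$. Elements of a support set are at least $d$ apart, so $\deg f<\theta m$.

**A suitable support set.** Some support set that is maximal under inclusion has a spacing greater than $d$. Otherwise all elements of $D$ would be multiples of $d$. Then $d=\kappa=1$, and the maximal support set would be $\mathbb Z/n$.

Rotating, we obtain a maximal support set $S$ with $0\in S$ and $d\le\max S\le n-d-1$. Hence $A\le B$ and $e(S)<\theta B$.

**Contact with the tangent line.** Put $\varphi(t)=f'(x_0+t)-f'(x_0)$. We have
$$f'(x_0+t)=\sum_{0\in U\subseteq\mathbb Z/n}c_U\prod_{i\in U\setminus\{0\}}\big(x_0^{q^i}+t^{q^i}\big).$$
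All exponents of $t$ here are divisible by $A$. By maximality of $S$, the coefficient of $t^{e(S)-1}$ is $c_S\ne0$. Therefore $A\le v_P(\varphi)\le e(S)-1$.

Let $\ell=y-y_0-f'(x_0)t$. Subtracting from $y^Q-y=(x^Q-x)f'(x)$ its value at $P$ gives, in the local ring at $P$,
$$\ell\equiv\big(t-(x_0^Q-x_0)\big)\varphi(t)\pmod{t^Q}.$$
As $e(S)<Q$, the order $j=v_P(\ell)$ is $v_P(\varphi)$ or $v_P(\varphi)+1$. So
$$A\le j<\theta B\le m .$$

**The function $z$.** Write $m-1=aj+b$ with $0\le b<j$. Then $a\ge1$. The function $z=\ell^at^b$ has order $m-1$ at $P$. Its pole order is $a\deg f+bm<m(\theta a+b)$. Since $j\ge\theta$ and $b\le j-1$,
$$\theta a+b=\frac{\theta(m-1)}j+b\Big(1-\frac\theta j\Big)\le \frac{\theta m}j+j-\theta-1 .$$
The last expression is convex in $j$ and takes the same value at $j=A$ and $j=\theta B$. Hence
$$\theta a+b\le\theta(B-1)+A-1=(B-1)+\frac{B-1}{A-1}+(A-1)\le2B-1 .$$
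The last step uses $u+(B-1)/u\le B$ for $1\le u\le B-1$.

On the other hand $n_1\le d$, so the first term of (1) gives
$$2g\ge(m-q^{d-1})q^{n-d}=m(qB-1)\ge m(2B-1).$$
Thus $z$ satisfies (9). ∎

## 7. Proof of Theorem C(3)

The listed maps are clearly isomorphisms. Conversely, by part 2 any isomorphism $X_f\to X_{\tilde f}$ sends $P_\infty$ to $P_\infty$. By part 1 it has the form
$$(x,y)\mapsto(ax+b,\ cy+\lambda x+\mu)$$
with coefficients in $K$ and $ac\ne0$.

The polynomial $T(cY+\lambda x+\mu)-\tilde f(ax+b)$ is divisible by $T(Y)-f(x)$. Both have degree $m$ in $Y$ with constant leading coefficient, so the quotient is a constant. Comparing the coefficients of $Y$ and $Y^q$ shows that this constant is $c=c^q$. Hence $c\in\mathbb F_q^*$ and
$$\tilde f(ax+b)=cf(x)+T(\lambda x+\mu).\tag{10}$$

Differentiating gives $a\tilde f'(ax+b)=cf'+\lambda$. Apply $F\mapsto F^q-F$ to (10), and use Lemma 1(b) for both $f$ and $\tilde f$:
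$$a^{-1}\big((ax+b)^Q-(ax+b)\big)(cf'+\lambda)=c(x^Q-x)f'+(\lambda x+\mu)^Q-(\lambda x+\mu).$$
With $\eta=(a^{Q-1}-1)x^Q+(b^Q-b)/a$, this becomes
$$\eta\cdot(cf'+\lambda)=(\lambda^Q-\lambda)x^Q+\mu^Q-\mu .$$

We have $0<\deg f'<Q$. If $\eta\ne0$, the degree of the left side is not divisible by $Q$, which is impossible. So $\eta=0$ and the right side vanishes. Hence $a,b,\lambda,\mu\in\mathbb F_Q$. ∎

**Corollary 4.** *For $n\ge3$, the curves $X_f$ include at least $q^{2^n-3n-2}$ Castle curves with $q^{2n-1}+1$ rational points that are pairwise nonisomorphic over $K$.*

*Proof.* The $(q-1)q^{2^n-1}$ polynomials with $c_{\mathbb Z/n}\ne0$ all have $\kappa=1$. By (10), the polynomials in the isomorphism class of a given $f$ are determined by $(a,b,c,\lambda,T(\mu))$. So each class contains at most $(q-1)q^{3n+1}$ of them. ∎
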